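\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\newcommand{\ad}{{\rm ad}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\kp}{\kappa}
\newcommand{\Gm}{\Gamma}
\newcommand{\Lm}{\Lambda}
\newcommand{\M}{\mathcal M}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hf}{\tfrac{1}{2}}

\title{Baric axial algebras of Monster type $(\alpha,\frac{1}{2})$}
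\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franchi, Mainardis and Shpectorov found an infinite-dimensional baric algebra of Monster type
$(2,\frac12)$, the Highwater algebra, and asked whether the baric algebras of Monster type can be
classified. We answer this for the types $(\al,\frac12)$, with any number of generators, in
characteristic other than $2$ and $3$. Call an algebra solid if its fusion law survives the first
order deformations of the axes. We classify the solid baric algebras modulo the nil radical: they
come from Hall triple systems and from pseudo-composition algebras over extension fields. We prove
that a finitely generated solid baric algebra is finite-dimensional unless it involves the Highwater
algebra. Without solidity the classification problem is wild, already for four generators.
\end{abstract}

\maketitle

\section{Introduction}

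Let $\F$ be a field of characteristic other than $2$ and $3$. Our algebras are commutative and need
not be associative. For an element $a$ of an algebra $A$, we write $\ad_a$ for the multiplication by
$a$ and $A_\mu(a)$ for its $\mu$-eigenspace. An idempotent $a\neq0$ \emph{obeys} a fusion law from
Table~\ref{laws} if
\begin{enumerate}
\item[(F1)] $A$ is the sum of the spaces $A_\mu(a)$, with $\mu$ listed in the table;
\item[(F2)] $A_\mu(a)A_\nu(a)$ lies in the sum of the spaces $A_\dl(a)$ with $\dl\in\mu\star\nu$.
\end{enumerate}
\begin{table}[h]
$$
\begin{array}{|c||c|c|c|c|}
\hline
\star & 1 & 0 & \al & \bt\\ \hline\hline
1 & 1 & & \al & \bt\\ \hline
0 & & 0 & \al & \bt\\ \hline
\al & \al & \al & 1,0 & \bt\\ \hline
\bt & \bt & \bt & \bt & 1,0,\al\\ \hline
\end{array}
\qquad\qquad
\begin{array}{|c||c|c|c|}
\hline
\star & 1 & \xi & 1/2\\ \hline\hline
1 & 1 & \xi & 1/2\\ \hline
\xi & \xi & 1 & 1/2\\ \hline
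1/2 & 1/2 & 1/2 & 1,\xi\\ \hline
\end{array}
$$
\caption{The fusion laws $\M(\al,\bt)$ and $\PC(\xi)$}\label{laws}
\end{table}
Let $\al,\bt\in\F\setminus\{0,1\}$ be distinct. An algebra \emph{of Monster type} $(\al,\bt)$ is an
algebra $A$ generated by a set $\cA$ of idempotents that obey $\M(\al,\bt)$ and are \emph{primitive},
that is, $A_1(a)=\F a$. The linear map $\tau_a$ that negates $A_\bt(a)$ and fixes the other
eigenspaces is an automorphism. The \emph{axes} of $A$ are the images of the elements of $\cA$ under
the group generated by the $\tau_a$. We say that $A$ is \emph{baric} if there is a homomorphism
$\lm\colon A\to\F$, the \emph{weight}, that takes the value $1$ on $\cA$. We denote its kernel by $J$.

These algebras were introduced by Hall, Rehren and Shpectorov \cite{HRS1} as an abstraction of the
Griess algebra. Rehren \cite{R} bounded by $8$ the dimension of the $2$-generated ones with
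$\al\notin\{2\bt,4\bt\}$. Franchi, Mainardis and Shpectorov \cite{FMS}, and independently Yabe
\cite{Y}, then found the Highwater algebra $HW$. It is $2$-generated, baric of type $(2,\frac12)$, and
infinite-dimensional. The symmetric $2$-generated algebras have since been classified \cite{Y,FM,FMM};
see also \cite{MM}. The last question in \cite{FMS} asks whether the baric algebras of Monster type
can be classified. It reappears as Problem~5.26 in the recent list of Gorshkov and Shpectorov
\cite{GS}, which also asks for infinite-dimensional baric algebras of type $(2,\frac12)$ with any
number of generators. For more than two generators we are aware only of examples, such as those in
\cite{MS} and those reported in \cite{GS}.

We deal with these questions for $\bt=\frac12$. The answer depends on the following property. We call
an idempotent $a$ \emph{solid} if every $w\in A_{1/2}(a)$ is the image of $a$ under a derivation of
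$A$, and we call $A$ solid if its axes are solid. Over the dual numbers, the idempotents that lift $a$
are the elements $a+\varepsilon w$ with $w\in A_{1/2}(a)$, and $a$ is solid exactly when all of them
still obey the fusion law (Lemma~\ref{Da}). The notion is modelled on the solid subalgebras of
Gorshkov, Shpectorov and Staroletov \cite{GSS}, and on Desmet's description of them by derivations
\cite{D}. The idempotents of a Jordan algebra are solid, and we will see that $HW$ is solid.

There are two sources of solid baric algebras of type $(2,\frac12)$. A \emph{Hall triple system} $\cH$
is a Steiner triple system in which, for every point, the involution that swaps the other two points
on each line through it is an automorphism. The Matsuo algebra $M(\cH)$ has the points as a basis of
idempotents, and $ab=a+b-c$ for each line $\{a,b,c\}$. Its axes obey $\M(2,\frac12)$ and have zero
$\frac12$-eigenspaces \cite{HRS2}.

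For the second source, let $\K$ be a field containing $\F$. A \emph{pseudo-composition algebra} over
$\K$ is an algebra $Q$ with a symmetric bilinear form such that $(xy,z)=(x,yz)$ and $x^3=(x,x)x$. We
need the following ones.
\begin{enumerate}
\item[(Q1)] $Q(V)=\K z\oplus V$, where $V$ is a quadratic space, $z^2=z$, $zv=-v$ and $vv'=-(v,v')z$.
The form is extended by $(z,z)=1$ and $(z,V)=0$.
\item[(Q2)] $H_3(C)_0$, the space of trace zero elements in the Jordan algebra $(H_3(C),\cdot)$ of
Hermitian $3\times3$ matrices over a composition algebra $C$, with $xy=x\cdot y-\frac13\tr(x\cdot y)1$
and $(x,y)=\frac16\tr(x\cdot y)$. Its dimension is $5$, $8$, $14$ or $26$.
\end{enumerate}
For a set $\cY$ of nonzero idempotents of $Q$, adjoin an identity to $Q$ and let $HW(Q,\cY)$ be the
subalgebra generated \emph{over $\F$} by the elements $1-p$, $p\in\cY$. The Highwater algebra is the
case where $\cY=\{p,q\}$ and $(p,q)$ is transcendental over $\F$ (Proposition~\ref{HW}).

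An element $y$ is \emph{nil} if the sequence $y,y^2,(y^2)^2,\dots$ reaches $0$. The \emph{nil radical}
$N(A)$ is the largest ideal consisting of nil elements.

\begin{theorem}\label{structure}
Let $A$ be a solid baric algebra of Monster type $(\al,\frac12)$.
\begin{enumerate}
\item[\rm(a)] If $\al\neq2$ then $N(A)=J$.
\item[\rm(b)] If $\al=2$ then $A/N(A)$ is a subdirect product of algebras, each of which is either a
baric quotient of some $M(\cH)$, or an algebra $HW(Q,\cY)$, where $Q$ is as in {\rm(Q1)} or {\rm(Q2)}
over an algebraically closed field $\K\supseteq\F$.
\end{enumerate}
Conversely, in a direct product of algebras as in {\rm(b)}, every nonempty set of tuples of axes
generates a solid baric algebra of Monster type $(2,\frac12)$.
\end{theorem}

The next result needs no assumption on the radical. It says that, for any number of generators, $HW$
is the only obstruction to finite dimension.

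\begin{theorem}\label{finite}
A solid baric algebra of Monster type $(\al,\frac12)$ generated by finitely many axes is
infinite-dimensional if and only if $\al=2$ and two of its axes generate a subalgebra that maps onto
$HW$.
\end{theorem}

Solidity cannot be dropped from these theorems. In fact, a classification of all baric algebras of
type $(\al,\frac12)$ would contain a list of all finite-dimensional commutative algebras.

\begin{theorem}\label{wild}
Let $\al\neq0,1,\frac12$ and let $B\neq0$ be a commutative algebra of finite or countable dimension.
There is a baric algebra $A$ of Monster type $(\al,\frac12)$, generated by four axes, and by three if
$\al=2$, such that $\bigcap_{a\in\cA}A_0(a)\cong B$ and $\dim A\leq2\dim B+25$.
\end{theorem}

The proofs begin with a change of product that turns $\M(\al,\frac12)$ into $\PC(1-\al)$. Algebras
generated by \emph{primitive} idempotents obeying the latter law were shown by Gorshkov, Mamontov and
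Staroletov \cite{GMS} to be pseudo-composition algebras or train algebras of rank $3$. Our idempotents
are not primitive. The main step is to show that, in a prime algebra, their $1$-eigenspace acts as a
ring of scalars. This ring may be infinite-dimensional over $\F$, and that is what happens for $HW$.

\section{The dual algebra}

Let $A$ be an algebra with a nonzero homomorphism $\lm\colon A\to\F$, and let $J=\ker\lm$. The
\emph{dual} of $A$ is the algebra $P$ on the same vector space, with the product
$$x\circ y=\lm(x)y+\lm(y)x-xy.$$
This is an instance of the gametisation of baric algebras \cite{MVB}. From now on $\xi=1-\al$, so
that $\xi\neq0,1,\frac12$, and $\kp=(\xi-\frac12)^{-1}$.

\begin{lemma}\label{dual}
\begin{enumerate}
\item[\rm(a)] The map $\lm$ is a homomorphism on $P$, and the dual of $P$ is $A$. The two algebras
have the same subalgebras, the same idempotents of weight $1$, and the same ideals inside $J$.
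Moreover, $N(A)=N(P)\subseteq J$.
\item[\rm(b)] An idempotent $a$ of weight $1$ is primitive and obeys $\M(\al,\frac12)$ in $A$ if and
only if it obeys $\PC(\xi)$ in $P$. In this case $P_1(a)=\F a\oplus A_0(a)$, $P_\xi(a)=A_\al(a)$ and
$P_{1/2}(a)=A_{1/2}(a)$.
\item[\rm(c)] If $A$ is generated by idempotents of weight $1$, then $A$ and $P$ have the same
derivations.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate, as $x\circ y=\lm(x)y-xy$ for $y\in J$. For either product, the eigenvectors of
$a$ with eigenvalue other than $1$ lie in $J$. So the first condition in (b) means that $J$ is the sum
of the eigenspaces for $0$, $\al$ and $\frac12$, and that these multiply as in $\M(\al,\frac12)$ with
the entries $1$ deleted. Since $a\circ y=y-ay$ on $J$, this is the second condition. Finally, a
derivation $D$ of either algebra satisfies $\lm(Da)=2\lm(Da)$ for each generator $a$. Hence $\lm D=0$,
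and (c) follows.
\end{proof}

We now let $P$ be any algebra, write its product by juxtaposition, and fix an idempotent $p$ obeying
$\PC(\xi)$. Set
$$E=P_1(p),\qquad U=P_\xi(p),\qquad W=P_{1/2}(p).$$
The involution $\tau_p$ fixes $E\oplus U$ and negates $W$. Unless we say otherwise, $x,x'$ lie in $E$,
$u,v$ lie in $U$, and $a,b,c,d$ lie in $W$. We write $ab=\la a,b\ra+\{a,b\}$, with $\la a,b\ra\in E$
and $\{a,b\}\in U$, and we define operators on $W$ by $R_xa=2xa$ and $S_ua=ua$. For subspaces,
expressions such as $UW$ and $\la W,W\ra$ denote linear spans. Let $D_a$ be the linear map with
$$D_ax=R_xa,\qquad D_au=\kp S_ua,\qquad D_ab=-2\la a,b\ra-\kp\{a,b\}.$$
Comparing eigenvalues, we see that $D_a$ is the unique linear map that anticommutes with $\tau_p$ and
satisfies $[D_a,\ad_p]=\ad_a$.

\begin{lemma}\label{Da}
For $a\in W$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] some derivation of $P$ sends $p$ to $a$;
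\item[\rm(b)] $D_a$ is a derivation;
\item[\rm(c)] $p+\varepsilon a$ obeys $\PC(\xi)$ in $P\otimes\F[\varepsilon]$, where $\varepsilon^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D$ is as in (a), then $\frac12(D-\tau_pD\tau_p)$ is a derivation that sends $p$ to $a$ and
anticommutes with $\tau_p$. So it equals $D_a$. Conversely, $D_ap=a$. Next, $g=1+\varepsilon D_a$
conjugates $\ad_p$ to $\ad_{p+\varepsilon a}$. For eigenvectors $y,y'$ of $\ad_p$ we have
$(gy)(gy')=g(yy'+\varepsilon e)$, where $e=(D_ay)y'+y(D_ay')-D_a(yy')$. The parity of $e$ under
$\tau_p$ is opposite to that of $yy'$. Hence (c) holds if and only if $e$ is always $0$.
\end{proof}

The map $D_a$ is a polynomial in $\ad_p$ and $\ad_a$. So it preserves every ideal, and every
subalgebra containing $p$ and $a$. Therefore solidity passes to subalgebras and quotients, and it
clearly passes to direct products.

\begin{lemma}\label{identities}
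If $p$ is solid then
\begin{enumerate}
\item[\rm(S1)] $2R_{xx'}=R_xR_{x'}+R_{x'}R_x$;
\item[\rm(S2)] $2S_{xu}=R_xS_u+(2\xi-1)S_uR_x$;
\item[\rm(S3)] $R_{uv}=\kp(S_uS_v+S_vS_u)$;
\item[\rm(S4)] $2x\la a,b\ra=\la R_xa,b\ra+\la a,R_xb\ra$;
\item[\rm(S5)] $x\{a,b\}=\xi\{R_xa,b\}=\xi\{a,R_xb\}$;
\item[\rm(S6)] $u\{a,b\}=2\xi\la S_ua,b\ra=2\xi\la a,S_ub\ra$;
\item[\rm(S7)] $(2\xi-1)u\la a,b\ra=\{S_ua,b\}+\{a,S_ub\}$;
\item[\rm(S8)] the sum of $R_{\la a,b\ra}c+\kp S_{\{a,b\}}c$ over the cyclic permutations of $a,b,c$
is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the derivation $D_a$ to $xx'$, $xu$, $uv$ and $bc$ to get (S1), (S2), (S3) and (S8). The
$E$-component of $D_a(xb)$ gives (S4), and the $U$-component of $D_a(ub)$ gives (S7). The remaining
two components give
$$x\{a,b\}=\hf\{a,R_xb\}+(\xi-\hf)\{R_xa,b\},\qquad
u\{a,b\}=\la S_ua,b\ra+(2\xi-1)\la a,S_ub\ra.$$
The left sides are symmetric in $a$ and $b$. Swapping these, subtracting and dividing by $1-\xi$, we
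get $\{R_xa,b\}=\{a,R_xb\}$ and $\la S_ua,b\ra=\la a,S_ub\ra$. Now (S5) and (S6) follow.
\end{proof}

For a subspace $V\subseteq W$, set $I(V)=V+\la V,W\ra+\{V,W\}$. The identities (S4)--(S7) yield the
following.

\begin{lemma}\label{ideal}
Let $p$ be solid. If $V$ is invariant under all $R_x$ and $S_u$, and
$(\la V,W\ra+\{V,W\})W\subseteq V$, then $I(V)$ is an ideal of $P$.
\end{lemma}

\section{The algebras $M(\cH)$ and $HW(Q,\cY)$}

We first dispose of the case where the eigenvalue $\frac12$ does not occur.

\begin{lemma}\label{Matsuo}
Let $A$ be a baric algebra of Monster type $(\al,\frac12)$ with $A_{1/2}(a)=0$ for all $a\in\cA$. If
$\al\neq2$ then $A=\F$, and if $\al=2$ then $A$ is a quotient of some $M(\cH)$. If $\cA$ is finite
then $A$ is finite-dimensional.
\end{lemma}

\begin{proof}
The algebra $A$ is of Jordan type $\al\neq\frac12$. By \cite{HRS2}, such an algebra is
finite-dimensional when finitely generated. Let $\cH$ be the closure of $\cA$ under the automorphisms
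$\theta_a$ that negate $A_\al(a)$ and fix $A_1(a)\oplus A_0(a)$. They preserve $\lm$. By
\cite[Theorem~1.1]{HRS2}, distinct $a,b\in\cH$ satisfy either $ab=0$ or $ab=\frac\al2(a+b-c)$, where
$c=\theta_ab=\theta_ba$. Since $\lm(ab)=1$, the second case holds and $\al=2$. So either $|\cH|=1$, or
$\al=2$ and the triples $\{a,b,c\}$ make $\cH$ a Hall triple system that spans $A$.
\end{proof}

Now let $Q$ be a pseudo-composition algebra over $\K$. Linearising $y^3=(y,y)y$, we get
\begin{equation}\label{lin}
y(y'y'')+y'(y''y)+y''(yy')=(y,y')y''+(y',y'')y+(y'',y)y'.
\end{equation}
The fusion law in the next lemma is well known (see \cite{GMS}), and so is the Jordan algebra used in
its proof (see \cite{EO}).

\begin{lemma}\label{pc}
Every idempotent $p\neq0$ of $Q$ obeys $\PC(-1)$ and is solid. Furthermore, $(p,p)=1$ and
$Q_1(p)=\K p$.
\end{lemma}

\begin{proof}
Clearly $(p,p)=1$, and $\ad_p$ preserves $p^\perp$. By (\ref{lin}), $(\ad_p+1)(2\,\ad_p-1)=0$ on
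$p^\perp$. For eigenvectors $y,y'\in p^\perp$ with eigenvalues $\mu,\nu$, it also gives
$(\ad_p+\mu+\nu)(yy')=(y,y')p$. As distinct eigenspaces are orthogonal, the fusion law follows.

Make $\K1\oplus Q$ a unital algebra by $y\cdot y'=yy'+2(y,y')1$. The commutator of the multiplications
by $y,y'\in Q$ kills $1$ and acts on $Q$ by
$$D_{y,y'}\,y''=[\ad_y,\ad_{y'}]y''+2(y',y'')y-2(y,y'')y'.$$
By (\ref{lin}), $y^2y''=-2y(yy'')+(y,y)y''+2(y,y'')y$, whence $D_{y,y^2}=0$. So $\K1\oplus Q$ is a
Jordan algebra and the maps $D_{y,y'}$ are derivations of it. Taking components in $Q$, we see that
they are derivations of $Q$. Finally, $D_{p,a}\,p=-\frac94a$ for $a\in Q_{1/2}(p)$.
\end{proof}

\begin{proposition}\label{examples}
The algebra $HW(Q,\cY)$ is a solid baric algebra of Monster type $(2,\frac12)$, with the generating
axes $1-p$.
\end{proposition}

\begin{proof}
The elements $(1,p)$, $p\in\cY$, are solid and obey $\PC(-1)$ in the $\F$-subalgebra of $\F\times Q$
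that they generate. The first coordinate is a weight on this subalgebra, and $(s,y)\mapsto s1-y$ is an
isomorphism from its dual onto $HW(Q,\cY)$. Now apply Lemma~\ref{dual}.
\end{proof}

The unital hull of $Q(V)$ is a split spin factor algebra of McInroy and Shpectorov \cite{MS}, with
parameter $2$. Recall from \cite{FMS} that $HW$ has a basis $a_i$ ($i\in\Z$), $\sg_j$ ($j\geq1$), that
it is generated by $a_0$ and $a_1$, and that, with $\sg_0=0$,
\begin{gather*}
a_ia_j=\hf(a_i+a_j)+\sg_{|i-j|},\qquad
a_i\sg_j=-\tfrac34a_i+\tfrac38(a_{i-j}+a_{i+j})+\tfrac32\sg_j,\\
\sg_i\sg_j=\tfrac34(\sg_i+\sg_j)-\tfrac38(\sg_{|i-j|}+\sg_{i+j}).
\end{gather*}

\begin{proposition}\label{HW}
If $p,q\in Q$ are idempotents and $t=(p,q)$ is transcendental over $\F$, then $HW(Q,\{p,q\})\cong HW$.
\end{proposition}

\begin{proof}
We may take $\K$ algebraically closed. By (\ref{lin}), $2p(pq)=2tp+q-pq$, symmetrically for $q(pq)$,
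and $(pq)^2=t(p+q+pq)-p(q(pq))-q(p(pq))$. So $p$, $q$ and $pq$ span a $\K$-subalgebra, and their
products are given by formulas that depend only on $t$.

Choose $s\in\K$ with $t=\frac14+\frac38(s+s^{-1})$, and let $V$ have a basis $e,f$ of isotropic
vectors with $(e,f)=\frac38$. In $Q(V)$ set
$$p_i=-\hf z+s^ie+s^{-i}f,\qquad \sg_j=\tfrac38\gamma_jz,\quad\text{where }\gamma_j=2-s^j-s^{-j}.$$
Then $p_ip_j=\frac12(p_i+p_j)+\sg_{|i-j|}$ and $(p_0,p_1)=t$. The algebra $Q(V)$ is simple, with basis
$p_0,p_1,p_0p_1$. Hence we may assume that $Q=Q(V)$, $p=p_0$ and $q=p_1$. The elements $a_i=1-p_i$ and
$\sg_j$ are linearly independent over $\F$, because $s$ is transcendental. They multiply as in $HW$,
since $\gamma_js^i=2s^i-s^{i-j}-s^{i+j}$ and
$\gamma_i\gamma_j=2\gamma_i+2\gamma_j-\gamma_{|i-j|}-\gamma_{i+j}$.
\end{proof}

This gives the examples requested in \cite[Problem~5.26]{GS}. Let $V$ have a basis $v_1,\dots,v_n$
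with $(v_i,v_i)=\frac34$ and with the values $(v_i,v_j)$, $i<j$, algebraically independent over $\F$.
Let $\cY$ consist of the $n$ idempotents $v_i-\frac12z$. Any two of the $n$ generating axes of
$HW(Q(V),\cY)$ generate $HW$. Fewer than $n$ elements cannot generate this algebra, since their
$V$-components would have to span $V$ over $\K$.

The following is essentially the classification of Meyberg and Osborn \cite{MO}. We include a proof
that is valid in any dimension.

\begin{lemma}\label{list}
Suppose that $\K$ is algebraically closed, the form on $Q$ is nondegenerate, and $Q$ has an idempotent
$p$ with $W=Q_{1/2}(p)\neq0$. Then $Q$ is as in {\rm(Q1)} or {\rm(Q2)}.
\end{lemma}

\begin{proof}
Write $n(y)=(y,y)$. We have $Q=\K p\oplus U\oplus W$, $uv=-(u,v)p$ and $\la a,b\ra=\frac12(a,b)p$. By
(S3) and (S8), $S_u^2=\frac34n(u)$ and $S_{\{a,a\}}a=\frac34n(a)a$. Put $T_u=rS_u$ and
$h(a,b)=r\{a,b\}$, where $r^2=\frac43$. Then
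$$T_u^2=n(u),\qquad (h(a,b),u)=(T_ua,b),\qquad n(h(a,a))=n(a)^2.$$
So the quadratic spaces $U$, $W$ and the map $h$ determine $Q$, and $U\neq0$. Choose $u_0\in U$ with
$n(u_0)=1$. Let $U'$ be its orthogonal complement in $U$, and let $W^\pm$ be the $\pm1$-eigenspaces of
$T_{u_0}$. They are orthogonal, and $T_u$ swaps them for $u\in U'$. Hence, for $a^\pm\in W^\pm$, we
have $h(a^\pm,a^\pm)=\pm n(a^\pm)u_0$ and $h(a^+,a^-)\in U'$. Taking $a=a^++a^-$ above, we get
$$n(h(a^+,a^-))=n(a^+)n(a^-).$$

If one of the spaces $W^\pm$ is zero, we may assume that it is $W^-$. Then $U'=0$, since $T_u$ is
invertible when $n(u)\neq0$. So $Q$ is determined by the quadratic space $W$. The algebra $Q(V)$,
where $V=\K v_0\perp W$ and $n(v_0)=\frac34$, has the same data at the idempotent $v_0-\frac12z$.
Hence $Q\cong Q(V)$.

Otherwise, take $a^\pm\in W^\pm$ of norm $1$. The map $h(a^+,\cdot)\colon W^-\to U'$ preserves the
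form, and so does its adjoint $u\mapsto T_ua^+$. So the two maps are inverse to each other. Likewise,
$h(\cdot,a^-)\colon W^+\to U'$ is a bijective isometry. If we use these maps to identify $W^\pm$ with
$U'$, then $h$ makes $U'$ a unital composition algebra $C$, which determines $Q$. By \cite{K}, $C$ has
dimension $1$, $2$, $4$ or $8$, and it is determined by its dimension, as $\K$ is algebraically
closed. The algebra $H_3(C)_0$, with the idempotent ${\rm diag}(2,-1,-1)$, also falls under this case,
and it has $\dim U'=\dim C$. Hence $Q\cong H_3(C)_0$.
\end{proof}

\section{Prime algebras}

An algebra is \emph{prime} if the product of any two nonzero ideals is nonzero. Up to the end of the
proof of Proposition~\ref{prime}, we assume that $P$ is a prime algebra, that $p$ is a solid
idempotent obeying $\PC(\xi)$, and that $W\neq0$. We do not assume that $P$ is generated by
idempotents.

\begin{lemma}\label{faithful}
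The maps $x\mapsto R_x$ and $u\mapsto S_u$ are injective.
\end{lemma}

\begin{proof}
The sum of their kernels is an ideal by (S1)--(S3). It annihilates the nonzero ideal $I(W)$ by
(S4)--(S7).
\end{proof}

The next proof contains a case of the solvability of commutative algebras satisfying $y^3=0$ (compare
\cite{HJPS}).

\begin{lemma}\label{angle}
If $\la a,W\ra=0$ then $a=0$.
\end{lemma}

\begin{proof}
Let $V$ be the space of all such $a$. It is invariant under all $R_x$ and $S_u$, by (S4) and (S6).
Also, (S6) gives $U\{V,W\}=0$, and then it gives $\{V,W\}W\subseteq V$. So $N=V\oplus\{V,W\}$ is an
ideal, by Lemma~\ref{ideal}.

We claim that the square of every ideal $N'\subseteq N$ of $P$ is an ideal of $P$. Since $N'$ is
invariant under $\ad_p$, we have $N'=V'\oplus U'$ with $V'\subseteq V$ and $U'\subseteq\{V,W\}$. Thus
$N'^2=\{V',V'\}\oplus U'V'$. This space is invariant under $E$ by (S2) and (S5), and under $U$ by (S3)
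and $UU'=0$. It is invariant under $\ad_p$ and under the derivations $D_a$, hence also under
$\ad_a=[D_a,\ad_p]$. This proves the claim. As $P$ is prime, it now suffices to show that $N$ is
solvable.

Let $U_0=\{V,V\}$, $V_1=U_0V$ and $V_2=U_0V_1$. For $a,b\in V$ and $u,v\in U_0$, the identities (S3),
(S7) and (S8) read
$$S_uS_v=-S_vS_u,\qquad\{S_ua,b\}=-\{a,S_ub\},\qquad S_{\{a,a\}}b=-2S_{\{a,b\}}a.$$
So every product $\Omega$ of three operators $S_u$, $u\in U_0$, satisfies
$\{\Omega a,b\}=\{a,\Omega b\}$. For $a,b,c,d\in V$ consider
$$\{b,\,S_{\{a,a\}}S_{\{c,c\}}S_{\{d,d\}}b\}=-2\{b,\,S_{\{c,c\}}S_{\{d,d\}}S_{\{a,b\}}a\}.$$
The left side is skew-symmetric in $a$ and $c$, and the right side is symmetric in $a$ and $b$. A
function with both properties is zero. Polarising, we get $\{V,\Omega V\}=0$ for all $\Omega$, and so
$V_2V_2=0$. Now the successive squares of $N$ lie in $U_0+V$, $U_0+V_1$, $U_0+V_2$, $V_2$ and $0$.
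\end{proof}

\begin{lemma}\label{brace}
If $U\neq0$ and $\{a,W\}=0$ then $a=0$.
\end{lemma}

\begin{proof}
Let $V$ be the space of all such $a$. It is invariant under all $R_x$, by (S5). By (S6) and
Lemma~\ref{angle}, $UV=0$. Then (S7) gives $U\la V,W\ra=0$, and so (S5) gives
$\la V,W\ra W\subseteq V$. Hence $I(V)=V+\la V,W\ra$ is an ideal, and it is annihilated by $U$.

Let $W'=UW$. It is nonzero by Lemma~\ref{faithful}, and it is invariant under all $R_x$ by (S2). We
have $\la W',W\ra\subseteq U^2$ by (S6), and $U^2W\subseteq W'$ by (S3). So $I(W')$ is a nonzero
ideal, contained in $W'+U^2+U$. Now $VW'=0$ by (S6), $U^2V=0$ by (S3), and $\la V,W\ra W'=0$ by (S2).
Finally, $U^2\la V,W\ra=0$ by (S4). Thus $I(V)I(W')=0$, and $V=0$.
\end{proof}

An element $q$ of a Jordan algebra is an \emph{absolute zero divisor} if $2\,\ad_q^2=\ad_{q^2}$.
Zelmanov's theorem \cite{Z,ACZ} says that the McCrimmon radical, an ideal that contains all such
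elements, is locally nilpotent. The first part of the next lemma is parallel to Desmet's theorem
\cite{D} on solid algebras of Jordan type $\frac12$.

\begin{lemma}\label{Jordan}
If $U=0$ then $P$ is a Jordan algebra with a nonzero locally nilpotent ideal.
\end{lemma}

\begin{proof}
We check that $[\ad_y,\ad_{y'y''}]+[\ad_{y'},\ad_{y''y}]+[\ad_{y''},\ad_{yy'}]=0$ for
$y,y',y''\in E\cup W$. If all three lie in $E$, this holds because $x\mapsto R_x$ is an injective
homomorphism into the Jordan algebra of endomorphisms of $W$. By (S1) and (S4),
$[\ad_x,\ad_a]=-\frac14D_{R_xa}$. So the identity follows from (S1) for the triples $(x,x',a)$, and
from (S8) for the triples $(a,b,c)$.

By polarisation, it remains to show that $[\ad_x,\ad_q]+[\ad_a,\ad_{R_xa}]=0$, where $q=\la a,a\ra$.
By (S4) and (S8), we have $xq=\la R_xa,a\ra$ and $R_qb=-2R_{\la a,b\ra}a$. The second commutator sends
$x'$ to
$$\hf\la a,R_{x'}R_xa\ra-\hf\la R_xa,R_{x'}a\ra=(xx')q-x(x'q),$$
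by (S4) and (S1), and this cancels the first commutator. The sum of the two commutators sends $b$ to
$$\hf\big(R_{\la a,R_xb\ra}-R_xR_{\la a,b\ra}+R_{\la R_xa,b\ra}-R_{\la a,b\ra}R_x\big)a,$$
which is $0$ by the same two identities. So $P$ is a Jordan algebra.

By Lemma~\ref{angle}, we can choose $a$ with $q\neq0$. Since $R_qa=0$, (S4) gives
$$2q\la a,b\ra=\la a,R_qb\ra=-2\la a,R_{\la a,b\ra}a\ra=-2\la a,b\ra q.$$
So $q\la a,W\ra=0$. It follows that $q^2=0$, $q(qx)=q\la a,R_xa\ra=0$ and $R_q^2=0$. Hence $q$ is an
absolute zero divisor, and Zelmanov's theorem applies.
\end{proof}

For $x\in E$, let $\Lm_x$ be the linear map that agrees with $\ad_x$ on $E$, with $\xi^{-1}\ad_x$ on
$U$, and with $R_x$ on $W$. Note that $\Lm_xp=x$ and $\Lm_x\{a,b\}=\{R_xa,b\}$.

\begin{lemma}\label{centroid}
If $U\neq0$ then the maps $\Lm_x$ form an integral domain $\Gm$. The algebra $P$ is a torsion-free
$\Gm$-algebra, and $E=\Gm p$.
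\end{lemma}

\begin{proof}
By (S5), $\{R_xR_{x'}a,b\}=\xi^{-2}x(x'\{a,b\})=\{R_xa,R_{x'}b\}=\{R_{x'}R_xa,b\}$. So the operators
$R_x$ commute, by Lemma~\ref{brace}. Thus $R_{xx'}=R_xR_{x'}$, and $E$ is associative.

Fix $x$, and write $\Lm=\Lm_x$. Let $u\in U$ and $v=\{a,b\}$. By (S5) and (S6),
\begin{equation}\label{sym}
\la S_uR_xa,b\ra=\la S_ua,R_xb\ra=\tfrac1{2\xi}\,u(\Lm v).
\end{equation}
Apply (S2) to $a$ and pair the result with $b$. Also, apply (S4) to $\la S_ua,b\ra$. In view of
(\ref{sym}), these give, respectively,
$$\la[R_x,S_u]a,b\ra=(\Lm u)v-u(\Lm v),\qquad
\xi^{-1}x(uv)=\la[R_x,S_u]a,b\ra+\xi^{-1}u(\Lm v).$$
Therefore $x(uv)=\xi(\Lm u)v+(1-\xi)u(\Lm v)$. If also $u\in\{W,W\}$, we can swap $u$ and $v$. As
$\xi\neq\frac12$, we obtain $(\Lm u)v=u(\Lm v)$. By Lemma~\ref{angle}, $R_x$ then commutes with $S_u$
for all $u\in\{W,W\}$.

Let $\dl=\la R_xa,b\ra-\la a,R_xb\ra$. For $u\in\{W,W\}$, (S7) and (S5) give
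$$(2\xi-1)u\dl=\{[S_u,R_x]a,b\}+\{a,[R_x,S_u]b\}=0.$$
So $\{R_\dl W,W\}=0$ by (S5), and $\dl=0$ by Lemmas~\ref{brace} and~\ref{faithful}. Thus
$\la R_xa,b\ra=\la a,R_xb\ra=x\la a,b\ra$. Now (\ref{sym}) shows that $\la[R_x,S_u]a,b\ra=0$ for all
$u\in U$, so that $R_x$ commutes with every $S_u$.

By (S2), $S_{\Lm u}=R_xS_u$, and then (S3) gives $R_{(\Lm u)v}=R_{x(uv)}$ for all $u,v\in U$. By
Lemma~\ref{faithful}, we conclude that $\Lm_x\Lm_{x'}=\Lm_{xx'}$ and $(\Lm u)v=\Lm(uv)$. We have now
shown that $\Lm(yy')=(\Lm y)y'$ for all eigenvectors $y,y'$. So $P$ is a $\Gm$-algebra. For
$0\neq\gamma\in\Gm$, the kernel of $\gamma$ is an ideal that annihilates the nonzero ideal $\gamma P$.
Hence $\gamma$ is injective.
\end{proof}

\begin{proposition}\label{prime}
One of the following holds:
\begin{enumerate}
\item[\rm(a)] $P$ is a Jordan algebra with a nonzero locally nilpotent ideal;
\item[\rm(b)] $\xi=-1$ and $P$ is an $\F$-subalgebra of an algebra $Q$ as in {\rm(Q1)} or {\rm(Q2)},
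over an algebraically closed field $\K$. The form on $Q$ is nondegenerate, and $P$ spans $Q$ over $\K$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{Jordan}, we may assume that $U\neq0$. For $a\in W$, write $\la a,a\ra=mp$, with
$m\in\Gm$, and $v=\{a,a\}$. By (S8), $S_va=-(\xi-\frac12)ma$. Substituting this into (S7), with $u=v$
and $b=a$, we get $(1+\xi)mv=0$. By Lemma~\ref{angle}, we can choose $a$ with $m\neq0$. Then
$S_va\neq0$, and so $v\neq0$. As $P$ is torsion-free, $\xi=-1$.

Define a $\Gm$-valued symmetric bilinear form on $P$ by
$$(x+u+a,\;x'+u'+a')p=xx'-uu'+2\la a,a'\ra.$$
It associates with the product. Indeed, this is clear for triples containing $p$, it is (S6) for the
triples $(u,a,a')$, and for the other triples in $U\cup W$ all terms vanish by the fusion law. The form
is nondegenerate on $W$ by Lemma~\ref{angle}. If $(u,U)=0$ then $(S_uW,W)=0$, and so $u=0$. Thus the
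form is nondegenerate.

Let $y=u+a$, where $a$ is again arbitrary, and write $u^2=np$. By (S3), (S8), (S7) and (S6),
$$S_u^2=-\tfrac34n,\qquad S_va=\tfrac32ma,\qquad 2\{S_ua,a\}=3mu,\qquad uv=-2\la S_ua,a\ra.$$
Since $y^2=(n+m)p+v+2S_ua$, these give $y^3=(2m-n)y$. Also, $py+2p(py)=y$ and
$py^2+2y(py)=(2m-n)p$. Hence, for $\gamma\in\Gm$,
$$(\gamma p+y)^3=(\gamma^2+2m-n)(\gamma p+y)=(\gamma p+y,\gamma p+y)(\gamma p+y).$$
So (\ref{lin}) holds in $P$. Let $\K$ be an algebraic closure of the field of fractions of $\Gm$. Then
$P$ embeds in $Q=\K\otimes_\Gm P$, which is a pseudo-composition algebra with a nondegenerate form. Now
apply Lemma~\ref{list}.
\end{proof}

We need one remark to return to $A$. Let $P$ be the dual of a baric algebra $A$ of Monster type
$(\al,\frac12)$, and let $\fp$ be a proper ideal of $P$. No axis lies in $\fp$, since the
multiplication by an axis is invertible on $P$. If $P/\fp$ is a subalgebra of a pseudo-composition
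algebra $Q$, then
\begin{equation}\label{back}
y\mapsto\lm(y)1-(y+\fp)
\end{equation}
is a homomorphism from $A$ onto $HW(Q,\cY)$, where $\cY$ is the image of $\cA$. Its kernel is
$J\cap\fp$.

\bigskip\noindent
{\it Proof of Theorem~\ref{structure}.}
Let $P$ be the dual of $A$, and let $y\notin N(P)$. The ideal generated by $y$ contains an element $e$
that is not nil. Choose an ideal $\fp$ maximal among those that contain no term of the sequence
$e,e^2,(e^2)^2,\dots$. Every nonzero ideal of $P/\fp$ contains the images of almost all these terms.
So $P/\fp$ is prime, it has no nonzero nil ideal, and $y\notin\fp$. Thus $N(A)=N(P)$ is the
intersection of the ideals $J\cap\fp$ obtained in this way, and $A/N(A)$ is a subdirect product of the
algebras $A/(J\cap\fp)$.

If $\fp$ contains $P_{1/2}(p)$ for all $p\in\cA$, then Lemma~\ref{Matsuo} applies to $A/(J\cap\fp)$.
Otherwise Proposition~\ref{prime} applies to $P/\fp$, and its case (a) is excluded. Then $\al=2$, and
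$A/(J\cap\fp)\cong HW(Q,\cY)$ by (\ref{back}). This proves (a) and (b).

For the converse, each factor is a solid baric algebra, by Proposition~\ref{examples}. The weights of
the factors agree on tuples of axes, hence on the subalgebra that these generate. So the dual of this
subalgebra lies in the direct product of the duals. There the tuples are solid and obey $\PC(-1)$, and
Lemma~\ref{dual} completes the proof.\hfill$\square$

\section{Finitely generated algebras}

The next lemma is modelled on the proof that a finite-dimensional Jordan algebra has a
finite-dimensional universal multiplication envelope \cite{J}.

\begin{lemma}\label{envelope}
Let $p$ be a solid idempotent obeying $\PC(\xi)$ in an algebra $P$, and let $N$ be an ideal of finite
codimension with $N^2=0$. Then every element of $V=N\cap W$ generates a finite-dimensional ideal.
\end{lemma}

\begin{proof}
Let $\cE$ be the unital associative algebra of operators on $V$ generated by all $R_x$, $S_u$ and
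$$\Phi_{ab}\colon w\mapsto R_{\la b,w\ra}a,\qquad\Psi_{ab}\colon w\mapsto S_{\{b,w\}}a.$$
As $N^2=0$, these operators depend only on the classes of $x,u,a,b$ modulo $N$. For $w\in V$, the
space $I(\cE w)$ is an ideal, by Lemma~\ref{ideal}. The product $Ww'$ is finite-dimensional for each
$w'\in V$. So it suffices to show that $\dim\cE<\infty$.

Let $\cE_0$ be the unital subalgebra generated by the $R_x$ and $S_u$. By (S1)--(S3), it is spanned by
ordered products of distinct elements from a finite set of generators, so it is finite-dimensional.
Let $\cE_k$ be spanned by the products of at most $k$ operators $\Phi$ or $\Psi$, multiplied on the
right by $\cE_0$. Each $\cE_k$ is finite-dimensional.

Let $y$ be a component of $bw$ and let $y'\in E\cup U$. By (S1)--(S3), $y'(ya)$ is a linear combination
of $y(y'a)$ and $(y'y)a$. By (S4)--(S7), $y'y$ is a linear combination of components of $(y'b)w$ and
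$b(y'w)$. Hence $\cE_0\cE_1\subseteq\cE_1$. It follows that $\cE_i\cE_j\subseteq\cE_{i+j}$ and that
$\cE$ is the union of the $\cE_k$.

Now put $x=\la b,c\ra$, $v=\{b,c\}$, $x'=\la d,w\ra$ and $u=\{d,w\}$. By (S4)--(S7),
\begin{align*}
\xi(2\xi-1)\{b,R_{x'}c\}&=(2\xi-1)x'v=\{S_vd,w\}+\{d,S_vw\},\\
\la b,S_uc\ra&=\tfrac1{2\xi}uv=\la S_vd,w\ra,\\
\la b,R_{x'}c\ra+\la c,R_{x'}b\ra&=2xx'=\la R_xd,w\ra+\la d,R_xw\ra,\\
\{b,S_uc\}+\{c,S_ub\}&=(2\xi-1)xu=\xi(2\xi-1)\{d,R_xw\}.
\end{align*}
So $\cE_1$ contains the operators
$$\Psi_{ab}\Phi_{cd},\qquad\Phi_{ab}\Psi_{cd},\qquad\Phi_{ab}\Phi_{cd}+\Phi_{ac}\Phi_{bd},\qquad
\Psi_{ab}\Psi_{cd}+\Psi_{ac}\Psi_{bd}.$$
Moreover, $\Phi_{ab}+\Phi_{ba}+\kp(\Psi_{ab}+\Psi_{ba})\in\cE_0$, by (S8). Consider a product of
$k\geq2$ operators $\Phi$ or $\Psi$ modulo $\cE_{k-1}$. It vanishes if both kinds occur, and otherwise
it is skew-symmetric in its $2k$ indices. Hence $\cE_k=\cE_{k-1}$ whenever $k\geq2$ and $2k>\dim W/V$.
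\end{proof}

We also use the theorem of Zhevlakov and Shestakov \cite{ZS} in the following form: a finitely
generated Jordan algebra with a locally nilpotent ideal of finite codimension is finite-dimensional.

\bigskip\noindent
{\it Proof of Theorem~\ref{finite}.}
The condition is clearly sufficient. Suppose that $A$ is infinite-dimensional. In a finitely generated
algebra, an ideal of finite codimension is finitely generated as an ideal. So, by Zorn's lemma, the
dual of $A$ has an ideal $\fp$ that is maximal among those of infinite codimension. Let $P$ be the
quotient by $\fp$. It is infinite-dimensional, and all its nonzero ideals have finite codimension.
Applying Lemma~\ref{Matsuo} to $A/(J\cap\fp)$, we see that the image $p$ of some generating axis has
$W\neq0$ in $P$. The ideal $I(W)$ is then infinite-dimensional, and hence so is $W$.

If two nonzero ideals of $P$ have zero product, then their intersection $N$ has finite codimension and
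$N^2=0$. So $N\cap W\neq0$, and Lemma~\ref{envelope} produces a nonzero finite-dimensional ideal. This
is impossible, and therefore $P$ is prime. Case (a) of Proposition~\ref{prime} is excluded by the
theorem of Zhevlakov and Shestakov. Thus $\al=2$ and $P\subseteq Q$, as in case (b). Note that
$\dim_\K Q<\infty$: if $Q=Q(V)$, then $V$ is spanned by the $V$-components of the generators.

Let $\cY\subseteq P$ be the image of the set of all axes. If $(q,q')$ is transcendental over $\F$ for
some $q,q'\in\cY$, then we are done, by (\ref{back}) and Proposition~\ref{HW}. Otherwise these values
generate an algebraic extension $\K_0$ of $\F$. Decomposing $q'$ into eigenvectors of $\ad_q$, we find
$$qq'=2(q,q')q-\tfrac14q'-\tfrac34\tau_qq'.$$
Hence $P$ lies in the $\K_0$-span of $\cY$. Choose a $\K$-basis of $Q$ in $\cY$. Its Gram matrix is
invertible over $\K_0$, so all elements of $P$ have their coordinates in $\K_0$. The structure
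constants of this basis and the coordinates of the generators lie in a finite extension of $\F$. So
$P$ is finite-dimensional, a contradiction.\hfill$\square$

\section{Algebras that are not solid}

The idea here is to adjoin a vector that is negated by every $\tau_p$. The fusion law puts almost no
restriction on the products of such a vector.

Let $P$ be an algebra with a weight $\lm$, generated by a set $\cA$ of idempotents of weight $1$ that
obey $\PC(\xi)$. Let $P^\flat$ be the smallest subspace that contains $\cA$ and is invariant under
$\ad_p$ for all $p\in\cA$. We consider the following conditions on $P$ and on a symmetric bilinear
form $f$ on $P$.
\begin{enumerate}
\item[(W1)] $f(p,P)=0$ and $f(\tau_py,\tau_py')=-f(y,y')$ for all $p\in\cA$ and $y,y'\in P$;
\item[(W2)] there are $y,y'\in P^\flat$ with $yy'=0$ and $f(y,y')\neq0$;
\item[(W3)] no nonzero element of $\ker\lm$ is fixed by $\ad_p$ for all $p\in\cA$.
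\end{enumerate}

\begin{lemma}\label{extension}
Suppose that {\rm(W1)--(W3)} hold, and let $B$ be as in Theorem~\ref{wild}. Then there is a baric
algebra $A$ of Monster type $(\al,\frac12)$, generated by $\cA$, with
$\bigcap_{p\in\cA}A_0(p)\cong B$ and $\dim A=\dim P+2\dim B$.
\end{lemma}

\begin{proof}
Choose a basis $b_1,b_2,\dots$ of $B$, and let $M$ be a space of the same dimension, with basis
$m_1,m_2,\dots$. On $\hat P=P\oplus M\oplus B$, keep the product of $B$ and set, for $y,y'\in P$,
\begin{gather*}
y\cdot y'=yy'+f(y,y')m_1,\qquad y\cdot m_i=\hf\lm(y)m_i,\qquad y\cdot b_i=\lm(y)b_i,\\
m_i\cdot m_i=b_i,\qquad b_i\cdot m_i=m_{i+1}.
\end{gather*}
Here $m_{i+1}=0$ if $i=\dim B$, and $m_i\cdot m_j=b_i\cdot m_j=0$ for $i\neq j$. Extend $\lm$ by zero
on the ideal $M\oplus B$.

By (W1), each $p\in\cA$ acts on $P$ as before. Its eigenspaces in $\hat P$ are $E\oplus B$, $U$ and
$W\oplus M$. The form $f$ vanishes on $E\oplus U$ and on $W$, and $\lm$ vanishes on $U\oplus W$. Hence
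$p$ obeys $\PC(\xi)$ in $\hat P$. The subalgebra generated by $\cA$ contains $P^\flat$, so it contains
$m_1$ by (W2). It then contains $M\oplus B$, and so it equals $\hat P$. Let $A$ be the dual of
$\hat P$. By Lemma~\ref{dual} and (W3), the common $0$-eigenspace of $\cA$ in $A$ is $B$ with its
product negated. This is isomorphic to $B$.
\end{proof}

\begin{lemma}\label{four}
For every $\xi\neq0,1,\frac12$, the conditions {\rm(W1)--(W3)} can be met with $|\cA|=4$ and
$\dim P=24$.
\end{lemma}

\begin{proof}
Let $V=\F^3$, with the standard basis $e_1,e_2,e_3$, and let $T$ be the space of symmetric $3\times3$
matrices of trace zero. For $w,w'\in V$, let $w\odot w'\in T$ be the trace zero part of
$\frac12(ww'^{\top}+w'w^{\top})$. For $t\in T$, let $w*t\in T$ be the commutator of the matrix of the
cross product $w\times\cdot$ with $t$. Then
\begin{equation}\label{cross}
w*(w\odot w)=0,\qquad\tr((w*t)t')+\tr(t(w*t'))=0.
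\end{equation}
Furthermore, the elements $w\odot w'$ span $T$, so do the elements $w*t$, and $V*t=0$ only for $t=0$.

Let $P=\F p\oplus V\oplus(T_1\oplus T_2)\oplus(T_1'\oplus T_2')$, with the summands in degrees
$0,1,2,3$. Here $T_i$ and $T_i'$ are copies of $T$, with elements $t_i$ and $t_i'$ for $t\in T$. Put
$\mu_1=1$ and $\mu_2=\xi$. Let the idempotent $p$ act as $\mu_i$ on $T_i$ and as $\frac12$ in odd
degrees. Set
$$ww'=\sum_i(\hf-\mu_i)(w\odot w')_i,\qquad wt_i=(\mu_i-\hf)(w*t)_i',$$
and let the products of degree above $3$ be zero. Then $p$ obeys $\PC(\xi)$, and the coefficient of
$p$ is a weight. For $w\in V$, the map $D_w$ has degree $1$ and is given by
$$p\mapsto w,\qquad w'\mapsto\sum_i(w\odot w')_i,\qquad t_i\mapsto(w*t)_i'.$$
It is a derivation: by degrees, and since $[D_w,\ad_p]=\ad_w$, only products of two elements of $V$
need checking, and for them the condition is the linearisation of the first identity in
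(\ref{cross}). As there are only four degrees, $g_w=1+D_w+\frac12D_w^2+\frac16D_w^3$ is an
automorphism. So $q_w=g_wp=p+w+\frac12\sum_i(w\odot w)_i$ obeys $\PC(\xi)$.

Let $\cA=\{p,q_{e_1},q_{e_2},q_{e_3}\}$. Taking components with respect to $\ad_p$ of $q_{e_j}$, of
$q_{e_j}w$ and of $q_{e_j}t_i$, we see in turn that $P^\flat$ contains $V$, the $T_i$ and the $T_i'$.
So $P^\flat=P$. Condition (W3) holds, because $q_wt_1=t_1+\frac12(w*t)_1'$.

For $y\in P$, let $\pi y\in T$ be the difference of its components in $T_1$ and $T_2$, and define
$\pi'y$ in the same way from $T_1'$ and $T_2'$. Set
$$f(y,y')=\tr(\pi y\,\pi'y')+\tr(\pi y'\,\pi'y).$$
Both $\pi$ and $\pi'$ vanish on $\cA$, and $\tau_p$ negates $f$. Since $\pi g_wy=\pi y$ and
$\pi'g_wy=\pi'y+w*\pi y$, the second identity in (\ref{cross}) shows that $g_w$ preserves $f$. So
$\tau_{q_w}=g_w\tau_pg_w^{-1}$ negates $f$, and (W1) holds. For (W2), take $y=t_1$ and $y'=t_1'$ with
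$\tr(t^2)\neq0$.
\end{proof}

\begin{lemma}\label{three}
For $\xi=-1$, the conditions {\rm(W1)--(W3)} can be met with $|\cA|=3$ and $\dim P\leq25$.
\end{lemma}

\begin{proof}
Let $H$ be the space of all $3\times3$ matrices of trace zero over $\F$. The formulas in (Q2), with the
usual Jordan product of matrices, make it a pseudo-composition algebra. For $t\in\F^\times$, consider
the rank one projections
\begin{gather*}
c_1=\hf(e_2+e_3)(e_2+e_3)^{\top},\qquad c_2=\hf(e_1+e_3)(e_1+e_3)^{\top},\\
c_3=\hf(e_1+te_2)(e_1+t^{-1}e_2)^{\top},
\end{gather*}
and the idempotents $p_i=p_i(t)=3c_i-1$ of $H$. We have $\tr(c_ic_j)=\frac14$ for $i\neq j$, and
$\tr(c_1c_2c_3+c_2c_1c_3)=\frac18(t+t^{-1})$. Hence $(p_i,p_j)=-\frac18$, and $(p_1p_2,p_3)$ is
$\frac9{32}(t+t^{-1})$ plus a constant. The values of $t+t^{-1}$ at $t=1,-1,2$ are distinct.

Let $P$ be the subalgebra of $\F\times H\times H\times H$ generated by the three idempotents
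$x_i=(1,p_i(1),p_i(-1),p_i(2))$, with the first coordinate as the weight. By Lemma~\ref{pc}, the $x_i$
obey $\PC(-1)$. Condition (W3) holds, since $\F p_1\cap\F p_2=0$.

The projection $\epsilon_i$ onto the $1$-eigenspace of $\ad_{x_i}$ is a polynomial in $\ad_{x_i}$. On
each factor $H$ it is the map $y\mapsto(p_i,y)p_i$. The four components of $x_1$ are eigenvectors of
$\epsilon_1\ad_{x_2}$, with eigenvalues $1,-\frac18,-\frac18,-\frac18$. They are also eigenvectors of
$\epsilon_1\ad_{x_2}\ad_{x_3}$. By (\ref{lin}), the last three eigenvalues are the values of
$$(p_1(p_1p_2),p_3)=\hf(p_2,p_3)+(p_1,p_2)(p_1,p_3)-\hf(p_1p_2,p_3),$$
and so they are distinct. Hence $P^\flat$ contains each component of $x_1$. Applying $\epsilon_2$, we
see that it contains each component of $x_2$.

Let $\Omega$ be a nonzero alternating form on the plane of diagonal matrices in $H$. Let $\dl_ky$ be
the diagonal part of the component of $y$ in the $k$th factor $H$. Put $\pi=\dl_1-\dl_3$,
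$\pi'=\dl_2-\dl_3$ and
$$f(y,y')=\Omega(\pi y,\pi'y')+\Omega(\pi y',\pi'y).$$
The diagonal of $p_i(t)$ does not depend on $t$, so $\pi x_i=\pi'x_i=0$. The involution $\tau_{p_i}$ is
the conjugation by the monomial matrix $1-2c_i$. It permutes the diagonal entries by a transposition
that does not depend on $t$, and this negates $\Omega$. So (W1) holds. For (W2), let $y$ be the
component of $x_1$ in the first factor $H$, and let $y'$ be the component of $x_2$ in the second. Then
$yy'=0$, and $f(y,y')\neq0$ because the diagonals of $p_1$ and $p_2$ are linearly independent.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{wild}.}
Apply Lemma~\ref{extension} to the algebra from Lemma~\ref{three} if $\al=2$, and to the algebra from
Lemma~\ref{four} otherwise.\hfill$\square$

\section{Discussion}

We close with what our results leave open. They concern only the types $(\al,\frac12)$, and our method
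depends on the eigenvalue $\frac12$, through which derivations move the axes.

\begin{question}
Can the baric algebras of Monster type $(\al,\bt)$ with $\bt\neq\frac12$ be classified?
\end{question}

Theorem~\ref{structure} does not describe the nil radical. For $\al\neq2$, Theorem~\ref{finite} shows
that it is finite-dimensional when $A$ is solid and finitely generated, but the proof gives no bound.

\begin{question}
For $\al\neq2$, what is the largest dimension of a solid baric algebra of type $(\al,\frac12)$
generated by $n$ axes? Is every $3$-generated baric algebra of this type finite-dimensional?
\end{question}

The proof of Proposition~\ref{HW} also bears on Problem~5.27 in \cite{GS}, which asks for the
identities of $HW$. Let $\F$ be infinite and let $V$ be a hyperbolic plane over $\F$. Then $HW$ embeds
in a scalar extension of the $4$-dimensional algebra $\F1\oplus Q(V)$. It also maps onto this algebra,
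by specialising $s$ to an element of $\F$ other than $0$ and $\pm1$. So the two algebras satisfy the
same polynomial identities.

Finally, solidity makes sense without a weight, and it is natural to ask how far
Theorem~\ref{finite} extends.

\begin{question}
Let $A$ be a finitely generated solid algebra of Monster type $(\al,\frac12)$, not necessarily baric.
If $A$ is infinite-dimensional, must it involve $HW$?
\end{question}

\end{document}
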